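\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Joint Eigenfunctions of Modular Pairs of\\ Elliptic Difference Operators.\\ The General Second Order Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two second order analytic difference operators with elliptic coefficients commute when the step of each is a period of the other. For arbitrary elliptic coefficients and any irrational step ratio, we determine exactly when such a pair has meromorphic joint eigenfunctions with unbounded eigenvalues. The criterion concerns only the singularities of the coefficients. It implies that either all singularities are apparent, or the pair has a reflection symmetry and the singularity pattern of the 8-coupling relativistic Heun (van Diejen) operators, with any further singularities apparent. In the second case we prove completeness and eigenvalue asymptotics, without kernel functions. The van Diejen pair is not the only one with an orthonormal base of joint eigenfunctions: for every $M\ge1$ we construct such pairs with $2M$ apparent singularities, located at an equilibrium of a classical $M$-particle Hamiltonian.
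\end{abstract}

\noindent\emph{Mathematics Subject Classification:} 33E05; 33E30; 39A45; 47B39; 81Q80.

\tableofcontents

\section{Introduction and summary}\label{s1}

The relativistic Heun operator of van Diejen \cite{vD} is an analytic difference operator (A$\Delta$O) with elliptic coefficients and eight couplings. Interchanging its step and its imaginary period yields a second A$\Delta$O that commutes with it. Ruijsenaars \cite{Rui} proved that, for suitable couplings, this modular pair has an orthonormal base (ONB) of meromorphic joint eigenfunctions. Here we study modular pairs whose coefficients are arbitrary elliptic functions.

Throughout the paper we assume
\begin{equation}
\alpha,\beta>0,\qquad \alpha/\beta\notin\mathbb Q,\qquad a\equiv(\alpha+\beta)/2,
\end{equation}
and we consider
\begin{align}
(Af)(x)&=f(x-i\alpha)+u(x)f(x+i\alpha)+v(x)f(x),\label{A}\\
(Bf)(x)&=f(x-i\beta)+\tilde u(x)f(x+i\beta)+\tilde v(x)f(x).\label{B}
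\end{align}
The functions $u\not\equiv0$ and $v$ are elliptic with periods $2\pi,i\beta$, while $\tilde u\not\equiv0$ and $\tilde v$ are elliptic with periods $2\pi,i\alpha$. Hence $A$ and $B$ commute. (In the notation of \cite{Rui} we have $r=1/2$, $\alpha=a_-$, $\beta=a_+$.) A \emph{joint eigenfunction} is a nonzero meromorphic function on $\C$ with
\begin{equation}
Af=\lambda f,\qquad Bf=\mu f.
\end{equation}
The set of all pairs $(\lambda,\mu)$ that occur is the \emph{joint spectrum} $\Sigma$.

These general pairs are discussed in \cite[Section~1]{Rui}. Ruijsenaars regards it as very unlikely that four arbitrary coefficients allow joint eigenfunctions. For a given special pair he asks how their existence can be proved, and how they can be shown to yield an ONB for
\begin{equation}
\cH\equiv L^2([0,\pi],dx).
\end{equation}
His answers rest on a kernel function that is specific to the van Diejen operators.

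The other work on these questions that we know of also concerns particular operators. Eigenfunctions for special van Diejen couplings are constructed in \cite{Cha,AN}, the algebra behind the commutativity is studied in \cite{Spi,RRu,MZ}, and the many-particle operators of type $A$ are treated in \cite{LNS,RRo}. The monodromy theory of elliptic difference equations \cite{Kri,Rai} offers a heuristic picture. A joint eigenfunction corresponds to an intersection of two curves in a moduli space, and for the van Diejen equation this space is a surface. In higher dimension one expects few intersections. We know of no earlier result that decides for which pairs there are many.

Our answer is as follows. On a progression $x_0+t+ij\alpha$, $j\in\Z$, the operator $A$ acts as a tridiagonal matrix depending on $t$. Let $\nu(x_0)$ be the highest order of a pole at $t=0$ that persists in the characteristic polynomials of its long truncations. We call $A$ \emph{tame} if for every $x_0$ either $\nu(x_0)=0$, or $\nu(x_0)=1$ and $A$ has a reflection symmetry that reverses the progression $x_0+i\alpha\Z$. In the second case we speak of a \emph{mirror}. Two tame operators $A,B$ are \emph{matched} if they have the same mirrors and the residues there obey the compatibility condition \eqref{S1}, \eqref{S2} below. The main result, Theorem~\ref{main}, states that
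\begin{equation}\label{equiv}
\Sigma\text{ is unbounded}\iff A,B\text{ are tame and }\Sigma\ne\varnothing\iff A,B\text{ are tame and matched}.
\end{equation}
These conditions also hold exactly when there are infinitely many independent joint eigenfunctions with a common Floquet multiplier under $x\to x+2\pi$.

No symmetry and no restriction on the poles is assumed in \eqref{equiv}. The main features of the van Diejen operators come out as consequences. Unless all singularities are apparent, the pair must have a reflection symmetry, and the singularities that are not apparent are described by eight couplings (Corollary~\ref{eight}). On the negative side, if $v$ is the Weierstrass function $\wp$, then no choice of $u,\tilde u,\tilde v$ gives more than finitely many independent periodic joint eigenfunctions.

When there is a mirror, we obtain a complete system of generalized joint eigenfunctions. After a normalization, all but finitely many of them are joint eigenfunctions with
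\begin{equation}\label{asy}
\lambda_n\sim e^{n\alpha},\qquad \mu_n\sim e^{n\beta},\qquad n\to\infty.
\end{equation}
This is the growth conjectured in \cite{Rui} for the van Diejen pair. For formally self-adjoint pairs, one condition on the location of poles then yields an ONB for $\cH$ (Theorem~\ref{onb}).

The criterion also produces new examples. For every $M\ge1$ we construct pairs with an ONB of joint eigenfunctions in which $A$ has $2M$ apparent singularities besides those of the van Diejen operator (Theorem~\ref{new}). They cannot be obtained by Darboux transformations. The new singularities lie at a critical point of a function that has the form of the classical $M$-particle van Diejen Hamiltonian at zero momenta.

We now describe the organization of the paper and the origin of some ideas. Section~\ref{s2} contains the local analysis. Its key result, Lemma~\ref{local}, shows that $A$ is tame if and only if certain sums of principal parts vanish. Such sums are the orbit residues of \cite{DHRS}. The reflection symmetry is derived by a variant of Serret's theorem that equivalent continued fractions have the same tails.

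In Section~\ref{s3} we prove that tameness is necessary. Passing around a rectangle in $x_0+i\alpha\Z+i\beta\Z$ in two ways, we equate an asymptotic series in $1/\lambda$ to one in $1/\mu$. Since $\log|\lambda|/\log|\mu|$ tends to $\alpha/\beta$, both series vanish.

Sufficiency is proved in Section~\ref{s4}. We start from a formal Bloch solution, as in the theory of monodromy-free equations \cite{KZ}. When there is a mirror we do not sum this series. We use it to define a function space that is invariant under $A$ and $B$, so that no Diophantine condition on $\alpha/\beta$ is needed. Section~\ref{s5} deals with the Hilbert space $\cH$, and Section~\ref{s6} with examples. Links between apparent singularities, finite-gap operators and particle equilibria are well known for differential operators \cite{AMM,DG,GW,Smi}; for difference operators see \cite{Zab,KZ}. Appendix~\ref{aA} lists the facts about van Diejen's coefficients that we use, and Appendices~\ref{aB} and~\ref{aC} contain two longer proofs.

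We do not treat rational $\alpha/\beta$, and we do not enumerate all possible configurations of apparent singularities. The pole condition in Theorem~\ref{onb} is only shown to be sufficient.

\section{The singularities of $A$ and $B$}\label{s2}

\subsection{Plain orbits and mirrors}

An \emph{orbit} is a coset $x_0+\Gamma$ of $\Gamma\equiv i\alpha\Z+i\beta\Z$. It is \emph{singular} if it contains a pole of one of the four coefficients or a zero of $u$ or $\tilde u$. Modulo $2\pi$ there are finitely many singular orbits. Fixing an orbit, we write
\[
x_{j,k}=x_0+ij\alpha+ik\beta,\qquad x_j=x_{j,0},\qquad u_j=u(x_j+t),\qquad v_j=v(x_j+t).
\]
`Regular' means regular at $t=0$. A tilde always denotes the corresponding object for $B$; for example, $\tilde u_k=\tilde u(x_{0,k}+t)$. The points $x_j$ are distinct modulo $2\pi$ and $i\beta$. Hence there is an $N$ such that $u_j^{\pm1},v_j,\tilde u_j^{\pm1},\tilde v_j$ are regular for $|j|\ge N-1$.

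For fixed $k$, the equation $Af=\lambda f$ is the recurrence
\begin{equation}\label{rec}
f_{j-1}+u_jf_{j+1}+v_jf_j=\lambda f_j,\qquad f_j=f(x_{j,k}+t).
\end{equation}
Let $K_{p,q}$ be the characteristic polynomial in $\lambda$ of its truncation to $p\le j\le q$. The transfer matrix sending $(f_q,f_{q+1})^t$ to $(f_{p-1},f_p)^t$ is
\begin{equation}\label{T}
T_{p,q}=\prod_{j=p}^q\begin{pmatrix}\lambda-v_j&-u_j\\1&0\end{pmatrix}
=\begin{pmatrix}K_{p,q}&-u_qK_{p,q-1}\\K_{p+1,q}&-u_qK_{p+1,q-1}\end{pmatrix}.
\end{equation}
For $p\le-N$ and $q\ge N$, let $\nu\ge0$ be the pole order of $T_{p,q}$ at $t=0$, with $\lambda$ an indeterminate. Let $d$ be the order of vanishing of $\det T_{p,q}=u_p\cdots u_q$. Both numbers depend only on the orbit, and $d\ge-2\nu$. If $\nu=d=0$, then $T_{p,q}$ is regular and invertible for all $\lambda$, and we call the singularities on the orbit \emph{apparent}.

We say that $A$ is \emph{symmetric about} $c$ if
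\begin{equation}\label{sym}
v(2c-x)=v(x),\qquad u(2c-x)=u(x-i\alpha).
\end{equation}
The orbit is \emph{plain} for $A$ if $\nu=0$. It is a \emph{mirror} for $A$ if $\nu=1$ and $A$ is symmetric about $x_0+im\alpha/2$ for some $m\in\Z$. The operator is \emph{tame} if every orbit is plain or a mirror. By \eqref{T}, tameness is preserved by the reflection
\begin{equation}\label{refl}
u(x)\to u(-x-i\alpha),\qquad v(x)\to v(-x).
\end{equation}

Put $\ep=1/\lambda$. The Riccati equations
\begin{equation}\label{ric}
R(x)=1-\ep v(x)-\frac{\ep^2u(x)}{R(x+i\alpha)},\qquad
L(x)=1-\ep v(x)-\frac{\ep^2u(x-i\alpha)}{L(x-i\alpha)}
\end{equation}
have unique formal solutions of the form $1+O(\ep)$, and their coefficients are elliptic. The reflection \eqref{refl} turns $R(x)$ into $L(-x)$. We write
\begin{equation}
\log R(x)=\sum_{l\ge1}g_l(x)\ep^l,\qquad g_1=-v.
\end{equation}
The following lemma is proved in Appendix~\ref{aB}.

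\begin{Lemma}\label{local}
An orbit is plain or a mirror for $A$ if and only if
\begin{equation}\label{orb}
\sum_{j\in\Z}\big(\text{principal part of }g_l(x_j+t)\big)=0\qquad\text{for all }l\ge1.
\end{equation}
On a mirror we have $d=-2$. Moreover, for large $j$ there are constants $\kappa_j\ne0$, independent of $\lambda$, such that every solution of \eqref{rec} that is regular for $j\ge N$ satisfies
\begin{equation}\label{res}
\Res_{t=0}f_{m-j}=\kappa_jf_j(0).
\end{equation}
They obey
\begin{equation}\label{kap}
\kappa_{j+1}=u(x_j)\kappa_j,\qquad \kappa_j^2=-\lim_{t\to0}t^2u_{m-j}\cdots u_{j-1}.
\end{equation}
\end{Lemma}

Relation \eqref{res} is a polynomial identity for $T_{m-j+1,j}$, with $\kappa_j=\Res K_{m-j+1,j}$. It therefore holds for numerical as well as formal $\lambda$. The integer $m$ is unique, since otherwise $u$ would be constant.

\subsection{Matched pairs}

On each orbit we single out the quadrants
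\[
Q_\pm=\{x_{j,k}\mid \pm j\ge N,\ \mp k\ge N\}.
\]
Each is dense in the vertical line through $x_0$, whereas the rest of the orbit is discrete.

\begin{Lemma}\label{poles}
A joint eigenfunction has no poles on $Q_\pm$. There is a $2\pi$-periodic, locally finite divisor, supported on the singular orbits, that bounds the poles of all joint eigenfunctions. Each joint eigenspace has dimension at most $4$.
\end{Lemma}

\begin{proof}
The quadrant $Q_+$ contains infinitely many disjoint unit squares of $\Z^2$ that lie in a bounded part of $\C$. So $f$ is regular at the four corners of one of them. The two recurrences then show that $f$ is regular on all of $Q_+$, and on the whole orbit if it is not singular. The same holds for $Q_-$. Any other point is reached from $Q_+$ by crossing each singular row and column at most once. This bounds the pole order independently of $\lambda,\mu$. Finally, if $f$ vanishes on a unit square in a nonsingular orbit, then it vanishes on the orbit, so that $f=0$.
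\end{proof}

Suppose that an orbit is a mirror for both $A$ and $B$. Then both operators are symmetric about its \emph{centre}
\[
c=x_0+i(m\alpha+\tilde m\beta)/2,\qquad 2c-x_{j,k}=x_{m-j,\tilde m-k}.
\]
The centre does not depend on the choice of $x_0$, and at most four orbits have the same centre. We call a tame pair \emph{matched} if $A$ and $B$ have the same mirrors and for each centre $c$ there is a meromorphic function $S_c$ such that
\begin{gather}
S_c(x)=u(x)S_c(x+i\alpha)=\tilde u(x)S_c(x+i\beta),\label{S1}\\
S_c(x_{j,\tilde m-k})=\tilde\kappa_k/\kappa_j\quad\text{for large $j,k$, on every mirror with centre $c$}.\label{S2}
\end{gather}
In particular, a tame pair without mirrors is matched. A solution of \eqref{S1} is unique up to a constant. As in Lemma~\ref{poles}, it has no zeros or poles on the quadrants $Q_\pm$ or on nonsingular orbits. By \eqref{kap}, it suffices to check \eqref{S2} at one point of each mirror.

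\begin{Lemma}\label{match}
A tame pair that has a joint eigenfunction $f$ is matched.
\end{Lemma}

\begin{proof}
Suppose that an orbit is a mirror for $A$ and plain for $B$. Crossing from $Q_-$ with the transfer matrix of $B$, we see that $f$ is regular at $x_{j,k}$ for $j,k\le-N$. By \eqref{res}, $f$ vanishes on a subquadrant of $Q_+$, which is impossible. The same argument applies with $A$ and $B$ interchanged, so the mirrors coincide.

On a mirror, compute the residue of $f$ at $x_{m-j,\tilde m-k}$ from \eqref{res}, once for $A$ and once for $B$. This gives
\[
\kappa_jf(x)=\tilde\kappa_kf(2c-x),\qquad x=x_{j,\tilde m-k}.
\]
Thus $S_c(x)=f(x)/f(2c-x)$ satisfies \eqref{S2} wherever $f\ne0$. By \eqref{kap} and \eqref{sym}, it satisfies \eqref{S1} on a set with accumulation points, hence everywhere. Then \eqref{S2} follows at the remaining points.
\end{proof}

A matched pair with at least one mirror is in \emph{normal form} if all centres lie in $\pi\Z$ and all $S_c$ are equal to a single function $S$ with
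\begin{equation}
S(x+2\pi)=S(x),\qquad S(x)S(-x)=1.
\end{equation}
In that case the involution
\begin{equation}
(\cJ f)(x)\equiv S(x)f(-x)
\end{equation}
commutes with $A$ and $B$, by \eqref{sym} and \eqref{S1}.

\begin{Lemma}\label{normal}
A matched pair with a mirror can be brought into normal form by a translation and a real dilation of $x$, a substitution $f\to e^{bx}f$, and multiplication of $A,B$ by constants.
\end{Lemma}

\begin{proof}
The product $S_c(x)S_c(2c-x)$ is $\Gamma$-invariant, hence constant. By \eqref{S1} and \eqref{kap} we have $S_c(x_{m-j,k})/S_c(x_{j,\tilde m-k})=\kappa_j^2/\tilde\kappa_k^2$. So the constant is $1$.

If $c,c'$ are centres, then $2(c-c')$ is a period of all four coefficients. Since $u$ and $\tilde u$ are nonconstant, its imaginary part lies in $\beta\mathbb Q\cap\alpha\mathbb Q=\{0\}$. After a translation and a dilation, $0$ is a centre and $2\pi$ is the least common positive period. Then all centres lie in $\pi\Z$.

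Write $S_0(x+2\pi)=C^{-2}S_0(x)$. If $\pi$ is a centre, then $S_\pi(x)S_\pi(2\pi-x)=1$ allows us to choose $C$ such that $S_\pi=CS_0$. The substitution $f\to e^{bx}f$ replaces $S_c$ by $e^{-2b(x-c)}S_c$. For $e^{2\pi b}=1/C$ it makes $S_0$ periodic and equal to $S_\pi$. The other centres are covered by $S_{c+2\pi}(x)=S_c(x-2\pi)$.
\end{proof}

\section{Joint eigenfunctions with large eigenvalues}\label{s3}

In this section the pair is arbitrary. By Lemma~\ref{poles}, each joint eigenspace contains a \emph{Floquet function}, that is, an eigenfunction of $x\to x+2\pi$. Let $P$ be an entire $2\pi$-periodic function whose zeros are given by the divisor in that lemma. We call $y\in\R$ \emph{generic} if the lines $\im x=\pm y$ meet no singular orbit. This excludes a countable set that is invariant under shifts by $\alpha$ and $\beta$.

\begin{Lemma}\label{growth}
Let $f_n$ be Floquet joint eigenfunctions with $\lambda_n\to\infty$, and put $\sigma_n=\alpha^{-1}\log|\lambda_n|$. After passing to a subsequence, there are a sign $s$, a half plane $\Pi=\{s\im x>y_1\}$ and a periodic, locally finite set $\cZ\subset\Pi$ with the following properties.
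\begin{enumerate}
\item[(a)] The number of zeros and poles of $f_n$ in any compact subset of $\Pi$ is bounded, and they accumulate only at $\cZ$ as $n\to\infty$.
\item[(b)] For real $y$ we have $\sigma_n^{-1}\log|f_n(x+iy)/f_n(x)|\to sy$, locally uniformly for $x,x+iy\in\Pi\setminus\cZ$.
\end{enumerate}
If the pair is in normal form and the $f_n$ are $2\pi$-periodic and $\cJ$-invariant, we can take $s=-$.
\end{Lemma}

\begin{proof}
Write $f_n=e^{b_nx}h_n/P$, with $h_n$ entire and periodic and $|\im b_n|\le1/2$. A fixed vertical shift changes $|e^{b_nx}|$ by a bounded factor. The function $\mathsf m_n(y)=\log\max_{\im x=y}|h_n|$ is convex, and we normalize $\mathsf m_n(0)=0$. For generic $y$, the equation $Af_n=\lambda_nf_n$ shows that each of the numbers
\[
\mathsf m_n(y-\alpha),\qquad \mathsf m_n(y+\alpha),\qquad \mathsf m_n(y)+\alpha\sigma_n
\]
exceeds the larger of the other two by at most $O(1)$. Apply this to the first two numbers. By convexity we get $|\mathsf m_n'|\le\sigma_n+O(1)$ on bounded intervals. Along a subsequence, $\mathsf m_n/\sigma_n$ therefore converges to a convex function $\mathsf m$ with $|\mathsf m'|\le1$. The third number gives $\max_\pm\mathsf m(y\pm\alpha)\ge\mathsf m(y)+\alpha$. Hence $\mathsf m'=-1$ on a half line $y<y_0$, or $\mathsf m'=1$ on a half line $y>y_0$. Accordingly we take $s=-$ or $s=+$. In the $\cJ$-invariant case $\mathsf m$ is even, so the first possibility occurs.

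Let $s=-$. On the half cylinder $\im x<y_0$, the functions
\[
V_n(x)=\mathsf m(\im x)-\sigma_n^{-1}\log|h_n(x)|
\]
are superharmonic and locally bounded below by $-o(1)$. They are $o(1)$ at some point of each horizontal circle. Evaluate their Riesz decomposition on an annulus at such a point and use Harnack's inequality. It follows that $h_n$ has $o(\sigma_n)$ zeros $z$ in any compact annulus, and that on a smaller annulus
\begin{equation}\label{riesz}
V_n(x)\le o(1)+\sigma_n^{-1}\sum_z\log\frac{C}{|x-z|}.
\end{equation}
Let $I$ be a short interval around a generic $y<y_0-\alpha$. Replace $|x-z|$ by $|\im(x-z)|$ in \eqref{riesz} and average over $\im x\in I$. We find $y_n\in I$ such that $V_n=o(1)$ on the whole circle $\im x=y_n$. There $f_n(x+i\alpha)/f_n(x)\to0$, so that
\begin{equation}\label{wind}
f_n(x-i\alpha)/f_n(x)=\lambda_n(1+o(1)).
\end{equation}
By the argument principle, $f_n$ has as many zeros as poles between the heights $y_n-\alpha$ and $y_n$. The number of poles is bounded. Since $y$ is arbitrary, a further subsequence satisfies (a) on $\Pi=\{\im x<y_0-\alpha\}$, where we include the zeros of $P$ in $\cZ$. Now \eqref{riesz} gives $V_n\to0$ locally uniformly off $\cZ$, which proves (b).

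For $s=+$ the argument is the same. We replace \eqref{wind} by $f_n(x+i\alpha)/f_n(x)=\lambda_n(1+o(1))/u(x)$, whose winding number is bounded.
\end{proof}

\begin{Theorem}\label{nec}
If $\Sigma$ is unbounded, then $A$ and $B$ are tame.
\end{Theorem}

\begin{proof}
Interchanging $A$ and $B$ if necessary, we can apply Lemma~\ref{growth}. From (b) and $Bf_n=\mu_nf_n$ we get $\log|\mu_n|\sim\beta\sigma_n$. Assume first $s=-$, and put
\begin{equation}\label{rho}
\varrho_n(x)=\frac{f_n(x-i\alpha)}{\lambda_nf_n(x)},\qquad \tilde\varrho_n(x)=\frac{f_n(x-i\beta)}{\mu_nf_n(x)}.
\end{equation}
By (b), both functions tend to $1$ on a smaller half plane, off a locally finite set. Also, $\varrho_n$ solves the first equation in \eqref{ric} with $\ep=1/\lambda_n$. Fix $K$ and iterate this equation $K$ times. We obtain
\[
\log\varrho_n=\sum_{l<K}g_l\lambda_n^{-l}+O(|\lambda_n|^{-K}),
\]
locally uniformly off a locally finite subset of a half plane $\Pi_K\subset\Pi$. The analogous formula holds for $\tilde\varrho_n$.

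On a given orbit, choose $j,k\ll0\ll j',k'$ such that $x_{j',k}$ and $x_{j,k'}$ belong to $\Pi_K\setminus\cZ$. This is possible because all subquadrants of $Q_\pm$ are dense in the vertical line. We can reach $x_{j,k}$ by moving down from either point, so
\[
f_n(x_{j',k}+t)\prod_{j<p\le j'}\lambda_n\varrho_n(x_{p,k}+t)
=f_n(x_{j,k'}+t)\prod_{k<q\le k'}\mu_n\tilde\varrho_n(x_{j,q}+t).
\]
Take logarithmic derivatives, multiply by $t^r$ with $r\ge1$, and integrate over a small fixed circle around $t=0$. For large $n$ the two factors $f_n$ have no zeros or poles in the disc, so they do not contribute. Hence
\begin{equation}\label{two}
\sum_{1\le l<K}\big(c_l\lambda_n^{-l}-\tilde c_l\mu_n^{-l}\big)=O\big(|\lambda_n|^{-K}+|\mu_n|^{-K}\big),\qquad
c_l=\sum_{p\in\Z}\Res_{t=0}t^rg_l'(x_p+t).
\end{equation}
The numbers $c_l,\tilde c_l$ do not depend on $K$. The decay rates $l\alpha$ and $l'\beta$, $l,l'\ge1$, are all distinct. If some coefficient were nonzero, the nonzero term of slowest decay would contradict \eqref{two} for large $K$. Thus \eqref{orb} holds for $A$ and $B$, and Lemma~\ref{local} applies.

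For $s=+$ we use $\varrho_n(x)=u(x)f_n(x+i\alpha)/\lambda_nf_n(x)$, which solves the equation for $L$, and we move up to $x_{j',k'}$. The factors $u,\tilde u$ add an $n$-independent term to \eqref{two}, which must vanish. So the reflected operators \eqref{refl} are tame, and hence so are $A$ and $B$.
\end{proof}

Two further facts are needed in the next section.

\begin{Lemma}\label{gap}
Let the pair be in normal form. For large $n\in\N$, there is no $2\pi$-periodic, $\cJ$-invariant joint eigenfunction with $\lambda=e^{(n+1/2)\alpha}$.
\end{Lemma}

\begin{proof}
Otherwise we apply Lemma~\ref{growth} with $s=-$. Let $k_n(y)\in\Z$ be the winding number of $f_n$ on the circle $\im x=y$. The mean of $\log|f_n|$ on this circle has $y$-derivative $-k_n(y)$. For sufficiently negative $y$ outside a countable set, the functions \eqref{rho} tend to $1$ uniformly on the circle. Fix such a value $y_*$. By (a), a subsequence of $k_n(y)-k_n(y_*)$ converges boundedly on compact intervals to a step function. The limit has both periods $\alpha$ and $\beta$ on a half line, so it vanishes there. Therefore $\log|\lambda_n|=\alpha k_n(y_*)+o(1)$, a contradiction.
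\end{proof}

\begin{Lemma}\label{inf}
If there are infinitely many linearly independent joint eigenfunctions with the same Floquet multiplier $e^{2\pi b}$, then $\Sigma$ is unbounded.
\end{Lemma}

\begin{proof}
For generic $Y>\alpha$, let $\mathcal X_Y$ be the completion of their span in the norm $\|f\|_Y=\max_{|\im x|\le Y}|Pe^{-bx}f|$. By the maximum principle, $A\colon\mathcal X_{Y+\alpha}\to\mathcal X_Y$ and $B\colon\mathcal X_{Y+\beta}\to\mathcal X_Y$ are bounded, and
\begin{equation}\label{apriori}
\|f\|_{Y+\alpha}\le C_\lambda\big(\|(A-\lambda)f\|_Y+\|f\|_Y\big).
\end{equation}
The inclusion $\mathcal X_{Y+\alpha}\to\mathcal X_Y$ is compact. So $A-\lambda$ has closed range and finite-dimensional kernel for all $\lambda$. For such a family the dimension of the kernel is constant off a discrete subset of $\C$ \cite[Theorem~IV.5.31]{Kato}.

If $\Sigma$ were bounded, the eigenvalues $\lambda$ would accumulate, and this constant would be positive. Let $Y\to\infty$ along a sequence. For all but countably many $\lambda$, the kernels decrease to a nonzero finite-dimensional space. It is invariant under $B$, so it contains a joint eigenfunction. This contradicts boundedness.
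\end{proof}

\section{Existence and classification}\label{s4}

\subsection{Formal Bloch solutions}

Let $A,B$ be tame and matched. By \eqref{orb}, the sum over $j\ge1$ of the principal parts of $g_l(x+ij\alpha)$ is nonzero at only finitely many points modulo $2\pi$ and $i\beta$. Let $\varphi_l$ be a $2\pi$-periodic function with these principal parts and elliptic derivative. Then $\varphi_l(x-i\alpha)-\varphi_l(x)-g_l(x)$ is constant. So $\Psi=\exp\sum_l\varphi_l\ep^l$ satisfies
\begin{equation}\label{Psi}
\Psi(x-i\beta)=e^{\eta}\Psi(x),\qquad \Psi(x-i\alpha)=e^{-\zeta}R(x)\Psi(x),
\end{equation}
with $\eta,\zeta\in\ep\C[[\ep]]$. By \eqref{ric} this implies
\begin{equation}\label{lin}
e^{\zeta}\Psi(x-i\alpha)+\ep^2e^{-\zeta}u(x)\Psi(x+i\alpha)+\ep v(x)\Psi(x)=\Psi(x).
\end{equation}
On any orbit, $\psi_j=(\ep e^{-\zeta})^j\Psi(x_j+t)$ solves \eqref{rec} and is regular for $j\ge N$. Hence the pole orders of $\Psi$ are bounded, uniformly in the order in $\ep$. For $j\le-N$ they are at most $\nu$, and there are no poles on nonsingular orbits.

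Define $\tilde\Psi$ in the same way, with $\tilde\ep=1/\mu$. The equations
\begin{equation}\label{quant}
\ep=e^{-n\alpha}e^{\zeta(\ep)-\tilde\eta(\tilde\ep)},\qquad
\tilde\ep=e^{-n\beta}e^{\tilde\zeta(\tilde\ep)-\eta(\ep)}
\end{equation}
determine $\ep,\tilde\ep$ as formal power series in $e^{-n\alpha},e^{-n\beta}$. By \eqref{Psi} and \eqref{lin},
\begin{equation}\label{F}
F=e^{inx}\Psi\tilde\Psi=e^{inx}\sum_{j,k\ge0}F_{jk}(x)e^{-n(j\alpha+k\beta)},\qquad F_{00}=1,
\end{equation}
is then a formal solution of $AF=\lambda F$, $BF=\mu F$. On an orbit it factorizes:
\begin{equation}\label{fact}
F(x_{j,k}+t)=e^{in(x_0+t)}\psi_j\tilde\psi_k.
\end{equation}

\begin{Lemma}\label{nomirror}
If there are no mirrors, then for all large $n\in\N$ there is a $2\pi$-periodic joint eigenfunction whose eigenvalues satisfy \eqref{asy}.
\end{Lemma}

\begin{proof}
The poles of $\Psi$ are now bounded by a fixed positive divisor on the torus. Consider the $2\pi$-periodic functions that obey this bound and the first equation in \eqref{Psi}. They form a finite-dimensional space, with a basis of theta quotients that is holomorphic in $\eta$. Thus \eqref{lin} is a finite system of analytic equations in $\ep,\eta,\zeta$ and the coordinates of $\Psi$.

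By Artin's theorem \cite{Art}, a formal power series solution of such a system can be approximated to any order by convergent ones. So we may take $\Psi,\eta,\zeta$ holomorphic near $\ep=0$, with the values $1,0,0$ there, and likewise for $B$. For large $n$ we solve \eqref{quant} by the implicit function theorem. Then $e^{inx}\Psi\tilde\Psi$ is a joint eigenfunction.
\end{proof}

\subsection{Pairs with mirrors}

Now let the pair be in normal form. On the quadrants $Q_\pm$ of a mirror, $F$ has simple poles. By \eqref{fact} and \eqref{res}, its residues at $\xi=x_{j,\tilde m-k}$ and at $2c-\xi$ are $\tilde\kappa_k$ and $\kappa_j$ times $e^{inx_0}\psi_j(0)\tilde\psi_k(0)$, respectively. Since $2c\in2\pi\Z$, condition \eqref{S2} gives
\[
\Res_\xi\cJ F=-S(\xi)\Res_{2c-\xi}F=-\Res_\xi F
\]
for large $j,k$. So these dense sets of poles cancel in the formal solution
\begin{equation}
\Phi\equiv F+\cJ F.
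\end{equation}
On plain orbits neither term has poles far out in $Q_\pm$. Hence the poles of $\Phi$ are bounded by a periodic, locally finite divisor $\cD\ge0$ supported on the singular orbits. We enlarge $\cD$ so that $\cJ$ preserves this bound. From now on $P$ denotes an entire periodic function with divisor $\cD$.

A \emph{local functional} is a finite sum
\begin{equation}
\ell(f)=\sum_\xi\Res_\xi(h_\xi f),\qquad \xi\in\C/2\pi\Z,
\end{equation}
where the $h_\xi$ are meromorphic germs. Applied term by term to $\Phi$, it yields a formal sum $\sum_\omega p_\omega(n)e^{in\omega}$ over $\omega\in\C/2\pi\Z$. The $p_\omega$ are polynomials, and only finitely many terms have $\im\omega$ below a given bound. We define
\begin{equation}
\cC\equiv\{\text{local functionals $\ell$ with }\ell(\Phi)=0\}.
\end{equation}
If $\ell\in\cC$, then $\ell\circ A$ and $\ell\circ B$ belong to $\cC$.

Let $Y>\alpha+\beta$ be generic. Denote by $X_Y$ the space of periodic, $\cJ$-invariant meromorphic functions on $|\im x|<Y$ for which $Pf$ is in the Hardy space $H^2$ of this annulus. It is a Hilbert space for the normalized $L^2$ norm on the circle $\im x=-Y$. Put
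\begin{equation}
W_Y\equiv\{f\in X_Y\mid \ell(f)=0\text{ for all $\ell\in\cC$ supported in }|\im x|<Y\},\qquad W\equiv\bigcap_YW_Y.
\end{equation}
The pole bound $\cD$ is itself expressed by elements of $\cC$. Therefore $A\colon W_{Y+\alpha}\to W_Y$ and $B\colon W_{Y+\beta}\to W_Y$ are bounded, and both operators preserve $W$.

For $n\in\N$, let $\Phi_{K,n}$ and $\lambda_{K,n}$ be obtained from $\Phi$ and $1/\ep$ by keeping only the powers $e^{-n(j\alpha+k\beta)}$ with $j\alpha+k\beta\le K$. The next lemma is proved in Appendix~\ref{aC}.

\begin{Lemma}\label{spaces}
\begin{enumerate}
\item[(a)] $W_Y$ has finite codimension in $X_Y$.
\item[(b)] $W_{Y'}$ is dense in $W_Y$ for $Y'>Y$.
\item[(c)] Fix $Y$ and $K'>0$, and let $K$ be large. Then there are $w_n\in W_{Y+\alpha}$ with
\begin{equation}\label{quasi}
w_n=\Phi_{K,n}+O(e^{-K'n}),\qquad \|(A-\lambda_{K,n})w_n\|_{W_Y}=O(e^{-K'n}),
\end{equation}
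where the first error lies in a fixed finite-dimensional space. The vectors $e^{-nY}w_n$, $n\ge n_0$, together with finitely many other elements of $W_{Y+\alpha}$, form a Riesz basis of $W_Y$. The series $\sum c_ne^{-n(Y+\alpha)}w_n$ converges in $W_{Y+\alpha}$ for all $(c_n)\in\ell^2$.
\end{enumerate}
\end{Lemma}

\begin{Theorem}\label{exist}
Let the pair be in normal form. Then $W$ contains finite-dimensional root spaces $E_\lambda$ of $A$, invariant under $B$, whose sum is dense in every $W_Y$. All but finitely many of them are one-dimensional. These are spanned by joint eigenfunctions $f_n$, $n\ge n_0$, satisfying \eqref{asy}. A local functional that vanishes on $f_n$ for all large $n$ vanishes on $W$.
\end{Theorem}

\begin{proof}
Let $D$ be the operator on $W_Y$ that is diagonal in the above Riesz basis, with entries $\lambda_{K,n}\sim e^{n\alpha}$ and with entry $0$ on the extra vectors. Its domain lies in $W_{Y+\alpha}$. Let $\hat A_Y$ be the restriction of $A$ to this domain. By \eqref{quasi}, $\hat A_Y-D$ is bounded.

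On the circles $|z|=e^{(n+1/2)\alpha}$ we have $\|(z-D)^{-1}\|=O(e^{-n\alpha})$. So the Riesz projections of $\hat A_Y$ and $D$ for the enclosed discs differ by $O(e^{-n\alpha})$ in norm. It follows that $\hat A_Y$ has compact resolvent and that its root vectors are complete. Apart from finitely many, its eigenvalues are simple and of the form $\lambda_n=\lambda_{K,n}+O(1)$. Applying the projection for $\lambda_n$ to $w_n$ gives an eigenvector
\begin{equation}\label{fn}
f_n=w_n+\frac1{2\pi i}\oint(z-\hat A_Y)^{-1}(A-\lambda_{K,n})w_n\frac{dz}{z-\lambda_{K,n}}=\Phi_{K,n}+O(e^{-K'n}).
\end{equation}

We claim that for some $Y_1$ the domain of $\hat A_{Y_1}$ is all of $W_{Y_1+\alpha}$. Otherwise, for each $Y$ there is a vector $g\in W_{Y+\alpha}$ outside the domain. Then $A-\lambda$ has a nonzero kernel in $W_{Y+\alpha}$ for every $\lambda$: if $\lambda$ is not an eigenvalue of $\hat A_Y$, take $g-(\hat A_Y-\lambda)^{-1}(A-\lambda)g$. These kernels are finite-dimensional, because \eqref{apriori} also holds for the norms of the spaces $W_Y$. As $Y\to\infty$ they decrease to a nonzero $B$-invariant subspace of $W$. So every $\lambda$ has a joint eigenfunction in $W$, contrary to Lemma~\ref{gap}.

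For $Y>Y_1$, the operator $\hat A_Y$ is now a restriction of $\hat A_{Y_1}$. Its root vectors are complete in $W_{Y_1}$ by Lemma~\ref{spaces}(b). Applying the Riesz projections of $\hat A_{Y_1}$, we see that the two operators have the same root spaces $E_\lambda$. Hence $E_\lambda$ lies in $W$ and is the full root space of $A$ in $W$. In particular $B$ preserves it.

Thus the $f_n$ are joint eigenfunctions, and suitable multiples of them satisfy \eqref{fn} for any given $Y$ and $K'$. Inserting \eqref{fn} in $Bf_n=\mu_nf_n$ at a generic point of the lower half plane gives $\mu_n\sim e^{n\beta}$. Finally, let $\ell(f_n)=0$ for all large $n$. Then $\ell(\Phi_{K,n})=O(e^{-K'n})$, with $K$ and $K'$ arbitrarily large. So all terms of $\ell(\Phi)$ vanish, that is, $\ell\in\cC$.
\end{proof}

\subsection{The classification}

\begin{Theorem}\label{main}
Let $A,B$ be given by \eqref{A}, \eqref{B}, with arbitrary elliptic coefficients and $\alpha/\beta$ irrational. The following are equivalent.
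\begin{enumerate}
\item[(i)] The joint spectrum is unbounded.
\item[(ii)] $A$ and $B$ are tame and have at least one joint eigenfunction.
\item[(iii)] $A$ and $B$ are tame and matched.
\item[(iv)] There are infinitely many linearly independent joint eigenfunctions with a common Floquet multiplier.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{nec} gives (i)$\Rightarrow$(ii), and Lemma~\ref{match} gives (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) follows from Lemma~\ref{nomirror} if there are no mirrors, and from Lemma~\ref{normal} and Theorem~\ref{exist} otherwise. Lemma~\ref{inf} gives (iv)$\Rightarrow$(i).
\end{proof}

In the next statement $[\xi]$ denotes the indicator function of the orbit of $\xi$ modulo $2\pi$.

\begin{Corollary}\label{eight}
Suppose that $\Sigma$ is unbounded. Then either all singularities of $A$ and $B$ are apparent, or the pair can be put in normal form. In the second case there is a vector $\gamma\in\C^8$ such that
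\begin{equation}\label{dgam}
d=\tilde d=\sum_{s=0}^7\big([ia+i\gamma_s]+[ia-i\gamma_s]\big)-2\sum_{\xi}[\xi],
\end{equation}
where $\xi$ runs over the eight orbits in $\{0,\pi\}+\Gamma/2$. On every orbit with $d=0$ the singularities are apparent.
\end{Corollary}

Formula \eqref{dgam} is the one that holds for the van Diejen pair with couplings $\gamma$.

\begin{proof}
We have $d\ge0$ on plain orbits and $d=-2$ on mirrors. Since $u$ is elliptic, the sum of $d$ over all orbits modulo $2\pi$ is zero. Without mirrors this forces $d=\nu=0$ everywhere, and likewise for $B$.

In normal form the mirrors are among the eight orbits $\xi$, and these are the only orbits fixed by $x\to-x$. Since $u(x-i\alpha/2)$ is even, $d$ is invariant under $x\to-x$ and takes even values on them. Thus $d+2\sum_\xi[\xi]$ is nonnegative, has total mass $16$, and splits into eight opposite pairs. Finally, by \eqref{S1} the orders of $S$ on $Q_-$ and $Q_+$ differ by $d-\tilde d$, and both orders are zero.
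\end{proof}

\section{Orthonormal bases of joint eigenfunctions}\label{s5}

Write $f^*(x)=\overline{f(\bar x)}$. As in \cite{Rui}, we call the pair \emph{formally self-adjoint} if
\begin{equation}\label{fsa}
v^*=v,\qquad u^*(x)=u(x-i\alpha),\qquad \tilde v^*=\tilde v,\qquad \tilde u^*(x)=\tilde u(x-i\beta).
\end{equation}
The pole condition below involves only one of the two steps. In applications this will be the smaller one.

\begin{Theorem}\label{onb}
Let the pair be in normal form and formally self-adjoint. Assume that no joint eigenfunction has a pole in the strip $-\alpha\le\im x\le0$. Then $\cH$ has an ONB consisting of restrictions of $2\pi$-periodic joint eigenfunctions with real eigenvalues. Apart from finitely many, these are multiples of the functions $f_n$ of Theorem~\ref{exist}. Hence $A$ and $B$ give rise to commuting self-adjoint operators on $\cH$ that are bounded below and have discrete spectrum.
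\end{Theorem}

\begin{proof}
By the last assertion of Theorem~\ref{exist}, no element of $W$ has a pole in the strip. By \eqref{S1} and \eqref{fsa}, $SS^*$ is constant. Since $S(0)^2=1$, we have $|S|=1$ on $\R$. So $\cJ$ is a unitary involution of $L^2([-\pi,\pi])$, and restriction identifies its fixed space with $\cH$.

For $f\in W$ we have $Af=(1+\cJ)f(\cdot-i\alpha)+vf$. Shifting the contour by $i\alpha/2$, we obtain for $f,g\in W$
\[
(g,Af)_\cH=\int_{-\pi}^{\pi}\overline{g(x-i\alpha/2)}\,f(x-i\alpha/2)\,dx+\int_0^\pi v\,\bar gf\,dx.
\]
Thus $A$ is symmetric on $W$. The spaces $E_\lambda$ are therefore mutually orthogonal eigenspaces, with $\lambda$ real.

Next fix $g\in E_\lambda$. For $f\in W$, \eqref{fsa} gives
\[
(Bg)^*f-g^*Bf=\Omega(x+i\beta)-\Omega(x),\qquad
\Omega(x)=g^*(x)f(x-i\beta)-\tilde u(x-i\beta)g^*(x-i\beta)f(x).
\]
By the residue theorem, $f\mapsto(Bg,f)_\cH-(g,Bf)_\cH$ agrees on $W$ with a local functional. It vanishes on $f_n$ for large $n$, because $g$ and $Bg$ belong to $E_\lambda$. By Theorem~\ref{exist} it vanishes on $W$. So $B$ is symmetric on each $E_\lambda$, and $E_\lambda$ has an ONB of joint eigenfunctions with real eigenvalues.

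It remains to show that $W_Y$ is dense in $\cH$. By Lemma~\ref{spaces}(a), it is cut out of $X_Y$ by finitely many local functionals. Let $Q\ne0$ be a trigonometric polynomial that vanishes to high order on their supports and the reflected supports. Then $(1+\cJ)(Qh)\in W_Y$ for every trigonometric polynomial $h$. The functions $Qh$ are dense in $L^2([-\pi,\pi])$, which finishes the proof.
\end{proof}

\section{The van Diejen pair and new modular pairs}\label{s6}

\subsection{The van Diejen pair}

We need three patterns of singularities on an orbit. In each of them, all $u_j^{\pm1}$ and $v_j$ that are not mentioned are regular.
\begin{enumerate}
\item[(P1)] $A$ is symmetric about $x_0$, and $u_{-1},u_0$ have simple poles.
\item[(P2)] $A$ is symmetric about $x_0+i\alpha/2$. The functions $v_0,v_1$ have simple poles, $u_0$ has a double pole, and $v_0v_1-u_0$ has at most a simple pole.
\item[(P3)] The functions $v_0,v_1$ have simple poles, $u_0$ has a double pole, $u_{\pm1}$ vanish at $t=0$, and both $v_0+v_1$ and $v_0v_1-u_0$ are regular.
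\end{enumerate}
No term of $K_{p,q}$ contains both $u_{-1}$ and $u_0$, so $\nu\le1$ for (P1). For (P2) and (P3), a long determinant $K_{p,q}$ is a combination with regular coefficients of
\[
(\lambda-v_0)(\lambda-v_1)-u_0,\qquad u_{-1}(\lambda-v_1),\qquad u_1(\lambda-v_0),\qquad u_{-1}u_1.
\]
Hence (P3) is plain. The patterns (P1) and (P2) have $d=-2$ and $\nu=1$, so they are mirrors, with $m=0$ and $m=1$. For these two, the recurrence carries \eqref{res} down to $j=1$. This gives $\kappa_1=-\Res u_0$ and $\kappa_1=-\Res v_1$, respectively.

Suppose that for both operators the four orbits in $c+\Gamma/2$ are mirrors of these types with centre $c$. Let $S$ solve \eqref{S1} and $S(x)S(2c-x)=1$. Taking $j=k=1$ in \eqref{S2} and using \eqref{S1}, we find that \eqref{S2} amounts to
\begin{equation}\label{four}
\begin{gathered}
S(c)=-1,\qquad \Res_{c+i\alpha/2}(v+1/S)=0,\qquad \Res_{c+i\beta/2}(\tilde v+1/S)=0,\\
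S\big(c+i(\alpha-\beta)/2\big)=\Res_{c+ia}\tilde v\big/\Res_{c+ia}v.
\end{gathered}
\end{equation}

From now on $u,v,\tilde u,\tilde v$ and $S$ denote the van Diejen quantities of Appendix~\ref{aA}. We assume
\begin{equation}\label{gen}
\alpha<\beta,\qquad \gamma\in(-a,a)^8,\qquad \alpha,\beta,\gamma_0,\dots,\gamma_7\text{ linearly independent over }\mathbb Q.
\end{equation}
By Appendix~\ref{aA}, the eight orbits in $\{0,\pi\}+\Gamma/2$ are of type (P1) or (P2), the other orbits contain no poles of the coefficients, and \eqref{four} holds. So the van Diejen pair is tame, matched and in normal form.

\subsection{Adding apparent singularities}

Let $\theta$ be the odd theta function of Appendix~\ref{aA}. We introduce the even elliptic functions
\begin{equation}
U(x)=\frac{\theta(x+i\alpha)\theta(x-i\alpha)}{\theta(x)^2},\qquad
Z(x)=\frac{\theta'}{\theta}(x-i\alpha/2)-\frac{\theta'}{\theta}(x+i\alpha/2),
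\end{equation}
and $w(x)=u(x-i\alpha/2)$. A sign $\pm$ in the argument of $U$ or $\theta$ stands for the product over both signs. With $\omega$ running over the half periods $0,\pi,i\beta/2,\pi+i\beta/2$, we have
\[
v(x)=v_*+\sum_\omega\rho_\omega Z(x-\omega),\qquad \rho_\omega=\Res_{\omega+i\alpha/2}v,\qquad v_*\in\R.
\]
For $y=(y_1,\dots,y_M)$ we put
\begin{gather}
\rho_\omega(y)=\rho_\omega\prod_{l}U(y_l-\omega),\qquad
r_l(y)^2=\theta(i\alpha)^2\,w(y_l)U(2y_l)\prod_{k\ne l}U(y_l\pm y_k),\label{rl}\\
H(y)=\sum_\omega\rho_\omega(y)+2\sum_{l}r_l(y).\label{H}
\end{gather}
Let $A_M,B_M$ be the pair with the coefficients
\begin{equation}\label{AM}
\begin{aligned}
u_M(x)&=u(x)\prod_lU(x+i\alpha/2\pm y_l),&\tilde u_M&=e^{2M\alpha}\tilde u,\\
v_M(x)&=v_*+\sum_\omega\rho_\omega(y)Z(x-\omega)+\sum_lr_l(y)\big(Z(x-y_l)+Z(x+y_l)\big),\quad&\tilde v_M&=e^{M\alpha}\tilde v.
\end{aligned}
\end{equation}
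We take
\begin{equation}\label{simplex}
y_l=\xi_l+i\beta/2,\qquad 0<\xi_1<\dots<\xi_M<\pi.
\end{equation}
The $2M$ orbits of the points $\pm y_l+i\alpha/2$ are then distinct from each other and from the singular orbits of the van Diejen pair.

\begin{Lemma}\label{crit}
If $y$ is a critical point of $H$, then $A_M,B_M$ are tame, matched and in normal form.
\end{Lemma}

\begin{proof}
Both operators are symmetric about $0$. The patterns (P1) and (P2) persist, since $\prod_lU(\omega\pm y_l)=(\rho_\omega(y)/\rho_\omega)^2$.

Consider the orbit of $x_0=y_l-i\alpha/2$. The local coefficients of $A_M$ satisfy $u_{\pm1}=O(t)$ and
\[
v_1=\frac{r_l}{t}+b_1+O(t),\qquad v_0=-\frac{r_l}{t}+b_0+O(t),\qquad
u_0=-r_l^2\Big(\frac1{t^2}+\frac{g'(y_l)}{g(y_l)\,t}\Big)+O(1),
\]
where $g(x)=w(x)U(x+y_l)\prod_{k\ne l}U(x\pm y_k)$. So (P3) holds if $b_0-b_1+r_lg'(y_l)/g(y_l)=0$. Put $\Lambda=U'/U$. From $Z(x-i\alpha/2)-Z(x+i\alpha/2)=\Lambda(x)$ and the oddness of $\Lambda$ we get
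\[
b_0-b_1=\sum_\omega\rho_\omega(y)\Lambda(y_l-\omega)+r_l\Lambda(2y_l)+\sum_{k\ne l}r_k\big(\Lambda(y_l-y_k)+\Lambda(y_l+y_k)\big).
\]
Comparing with \eqref{rl} and \eqref{H}, we obtain
\[
b_0-b_1+r_lg'(y_l)/g(y_l)=\partial H/\partial y_l=0.
\]
The opposite orbits are plain by symmetry. Hence both operators are tame, with the same mirrors as the van Diejen pair.

Now set
\[
S_M=Sh,\qquad h(x)=\prod_l\frac{\theta(x-i\alpha/2\pm y_l)}{\theta(x+i\alpha/2\pm y_l)}.
\]
By \eqref{theta}, $h$ is $2\pi$-periodic, $h(x)h(-x)=1$, and $h(x+i\beta)=e^{-2M\alpha}h(x)$. Thus $S_M$ solves \eqref{S1} for the new pair. For $c=0,\pi$, \eqref{theta} also yields
\begin{gather*}
h(c)=1,\qquad h(c+i\alpha/2)^{-1}=\prod_lU(y_l-c),\qquad h(c+i\beta/2)^{-1}=e^{M\alpha},\\
h\big(c+i(\alpha-\beta)/2\big)=e^{M\alpha}\Big/\prod_lU(y_l-c-i\beta/2).
\end{gather*}
By \eqref{AM}, these are the factors needed to preserve the four relations \eqref{four}.
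\end{proof}

\begin{Theorem}\label{new}
Assume \eqref{gen} and $\gamma_0\gamma_1\cdots\gamma_7>0$. For every $M\ge1$ and a suitable choice of the roots $r_l$, the function $H$ has a critical point of the form \eqref{simplex} at which $A_M,B_M$ satisfy the hypotheses of Theorem~\ref{onb}. In particular, $\cH$ has an ONB of meromorphic joint eigenfunctions of $A_M,B_M$ with real eigenvalues. For no $\lambda$ is $A_M-\lambda$ a product of two first order A$\Delta$Os with elliptic coefficients.
\end{Theorem}

\begin{proof}
By Appendix~\ref{aA}, the numbers $\rho_\omega$ are nonzero and purely imaginary, and the sign assumption means $\rho_{i\beta/2}/\rho_{\pi+i\beta/2}>0$. The function $U$ is positive on $\R$, with double poles on $2\pi\Z$, and it is real and bounded on $\R+i\beta/2$. The function $w$ is real and has no zeros or poles on $(0,\pi)+i\beta/2$. By \eqref{wpole} it tends to $+\infty$ at both ends. Since $\theta(i\alpha)^2<0$, we can take all $r_l$ to be positive multiples of $\rho_{i\beta/2}$.

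Then $H/\rho_{i\beta/2}$ is real on the simplex \eqref{simplex}. Its terms with $\omega=0,\pi$ are bounded, its other terms are positive, and $\sum_l|r_l|\to\infty$ at the boundary. So it has a minimum, to which Lemma~\ref{crit} applies. Since $Z^*=-Z$ and $\bar y_l=y_l-i\beta$, the pair is formally self-adjoint.

Next we locate the poles of a joint eigenfunction $f$, starting from its regularity on $Q_\pm$. Solving \eqref{rec} for $f_{j-1}$ creates no pole if $u_j$ and $v_j$ are regular. Solving it for $f_{j+1}$ creates none if $1/u_j$ and $v_j/u_j$ are regular. There are three kinds of singular orbits.

On a mirror, moving down creates no pole as long as we stay at $j\ge m$. Moving up creates none at all; for (P2), the pole of $v_1$ is compensated by $f_1=O(t)$. So $f$ is regular at $x_{j,k}$ if $j\ge m$ or $k\ge\tilde m$. The remaining points have $\im x\le-a<-\alpha$.

On the orbit of $x_0=ia\pm i\gamma_s$, the only singularities are zeros of $u_{-1}$ and $\tilde u_{-1}$. So poles require $j,k\ge0$, and then $\im x\ge a-|\gamma_s|>0$.

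On an orbit of type (P3), $B_M$ has no singularities, and $f$ is regular for $j\ne0$. So the poles lie in $\pm y_l-i\alpha/2+i\beta\Z$. Since $\alpha<\beta$, they avoid the strip $-\alpha\le\im x\le0$. Thus Theorem~\ref{onb} applies.

Finally, a factorization would give an elliptic function $q$ with $q(x)+u_M(x)/q(x+i\alpha)+v_M(x)=\lambda$. On each orbit, $f_{j-1}=q(x_j+t)f_j$ then defines a solution of \eqref{rec}. Applying \eqref{res} on the orbit of $0$, we find $u_M(x)=q(-x)q(x+i\alpha)$ at infinitely many inequivalent points, hence identically. Let $d_q=\sum_j\operatorname{ord}_{x_j}q$. We have $d_q\ge0$ on plain orbits, and $d_q(\xi)+d_q(-\xi)=d(\xi)$. Therefore $d_q=1$ on exactly one of the two orbits of $ia\pm i\gamma_s$, for each $s$, and $d_q=0$ on the other plain orbits. Abel's theorem now gives $\sum_s\pm\gamma_s\in(\alpha\Z+\beta\Z)/2$, contrary to \eqref{gen}.
\end{proof}

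The last assertion shows that $A_M$ does not arise from any operator by a Darboux transformation with elliptic coefficients. The location of the poles above also applies for $M=0$, where no sign condition is needed. For the couplings \eqref{gen}, this gives an ONB for the van Diejen pair without the Hilbert--Schmidt operators of \cite{Rui}.

\appendix

\section{The van Diejen coefficients}\label{aA}

The definitions and formulas \eqref{theta}--\eqref{vres} are taken from \cite[Sections~3--5 and Appendix~A]{Rui}, with $r=1/2$. The function $\theta$, denoted $s_+$ there, is entire, odd and real on $\R$. It has simple zeros on $2\pi\Z+i\beta\Z$ and satisfies
\begin{equation}\label{theta}
\theta'(0)=1,\qquad \theta(x+2\pi)=-\theta(x),\qquad \theta(x+i\beta/2)=-e^{-ix}\theta(x-i\beta/2).
\end{equation}
Define
\begin{gather}
G(x)=\prod_{j,k\ge0}\frac{1-e^{-a-j\alpha-k\beta-ix}}{1-e^{-a-j\alpha-k\beta+ix}},\qquad
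c_\gamma(x)=\frac{\prod_{s=0}^7G(x-i\gamma_s)}{G(2x+ia)},\qquad S(x)=\frac{c_\gamma(-x)}{c_\gamma(x)},\\
V(x)=\frac{c_\gamma(x)}{c_\gamma(x-i\alpha)},\qquad u(x)=V(-x)V(x+i\alpha)=\frac{S(x)}{S(x+i\alpha)}.
\end{gather}
Then $V(x+i\beta)=\chi^{-2}V(x)$, where $\chi=\exp(2a+\frac12\sum_s\gamma_s)$. The function $v$ is even and elliptic. Its poles are simple and lie at $\omega\pm i\alpha/2$, with $\omega$ a half period. It is determined up to a constant by
\begin{equation}\label{vres}
\Res_{c+i\alpha/2}v=-\Res_{c+i\alpha/2}V,\qquad \Res_{c+ia}v=-\chi\Res_{c+ia}V,\qquad c=0,\pi.
\end{equation}
The coefficients $\tilde u,\tilde v$ are obtained by interchanging $\alpha$ and $\beta$, which does not change $c_\gamma$, $S$ and $\chi$. For real $\gamma$ and suitable additive constants the pair is formally self-adjoint.

We now draw the consequences used in Section~\ref{s6}, assuming \eqref{gen}. Modulo periods, $w(x)=u(x-i\alpha/2)$ has simple zeros at $i\beta/2\pm i\gamma_s$, simple poles at $\omega\pm i\alpha/2$, and double poles at $\omega$. From \eqref{vres} and the quasi-periodicity of $V$ we get
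\begin{equation}\label{wpole}
w(x)\sim-\rho_\omega^2/(x-\omega)^2,\qquad x\to\omega.
\end{equation}
This yields the patterns (P1) and (P2). Since $v$ is even and $v^*=v$, we have $\rho_\omega\in i\R$. The residue $\rho_{c+i\beta/2}$ equals $\prod_s\theta(c-i\gamma_s)$ times a nonzero constant that is independent of $\gamma$ and of $c\in\{0,\pi\}$. As $|\gamma_s|<\beta$, the quotient $\rho_{i\beta/2}/\rho_{\pi+i\beta/2}$ has the sign of $\gamma_0\cdots\gamma_7$.

The function $c_\gamma$ has simple poles at $c$, $c+i\alpha/2$, $c+i\beta/2$ and $c+ia$. It is regular and nonzero at $c-i\alpha/2$, $c-i\beta/2$ and $c\pm i(\alpha-\beta)/2$. Hence $S(c)=-1$. Also, $1/S$ and $V$ have the same residue at $c+i\alpha/2$, and likewise for $1/S$ and $\tilde V$ at $c+i\beta/2$. Finally,
\[
\frac{\Res_{c+ia}\tilde v}{\Res_{c+ia}v}=\frac{c_\gamma(c+ia-i\alpha)}{c_\gamma(c+ia-i\beta)}=S\big(c+i(\alpha-\beta)/2\big).
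\]
Together with \eqref{vres}, this proves \eqref{four}.

\section{Proof of Lemma~\ref{local}}\label{aB}

Write $R_j=R(x_j+t)$ and $L_j=L(x_j+t)$. These are units of $\mathcal O=\C[[t,\ep]]$ for $j\ge N$ and $j\le-N$, respectively. For $p\le-N$ and $q\ge N$ put $r_+=\ep/R_{q+1}$, $r_-=\ep u_{p-1}/L_{p-1}$, and
\begin{equation}\label{tau}
\tau_{p,q}=\ep^{q-p+1}\,(1,\,-r_-)\,T_{p,q}\binom{1}{r_+}=R_p\cdots R_q\Big(1-\frac{\ep^2u_{p-1}}{L_{p-1}R_p}\Big).
\end{equation}
The second equality holds because $f_{j-1}=\lambda R_jf_j$ defines a solution of \eqref{rec}. By \eqref{ric} we have $\tau_{p,q+1}=R_{q+1}\tau_{p,q}$ and $\tau_{p-1,q}=L_{p-1}\tau_{p,q}$. So the condition $\tau_{p,q}\in\mathcal O$ does not depend on $p,q$. To any given order in $\ep$, the last factor in \eqref{tau} is regular for $p\ll0$. Taking logarithms, we see that \eqref{orb} is equivalent to $\tau_{p,q}\in\mathcal O$.

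On a plain orbit this condition is clear from \eqref{tau}. On a mirror, $\tau_{p,q}$ has at most a simple pole. It is the tridiagonal determinant $\ep^{q-p+1}K_{p,q}$ with the corner entries $1-\ep v_p$ and $1-\ep v_q$ replaced by $L_p$ and $R_q$. For $p+q=m$ it is even in $t$ by \eqref{sym}, so it is regular.

For the rest of the proof we assume $\tau_{p,q}\in\mathcal O$ and $\nu\ge1$. We show in three steps that the orbit is a mirror with the stated properties. Let $\psi,\phi$ be the solutions of \eqref{rec} with
\[
\psi_N=1,\quad \psi_{j-1}=\lambda R_j\psi_j,\qquad\qquad \phi_N=0,\quad\phi_{N+1}=1.
\]
For $j>N$ we have
\begin{equation}\label{lead}
\psi_j=\ep^{j-N}(1+O(\ep)),\qquad \phi_j=\frac{\ep^{N+1-j}}{u_{N+1}\cdots u_{j-1}}(1+O(\ep)).
\end{equation}
If a solution $f$ is regular for $j\ge N$, then $\hat f_j=t^\nu f_j$ is regular for $j\le-N$. The assumption gives
\begin{equation}\label{decay}
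\hat\psi_{j-1}\equiv\ep u_{j-1}L_{j-1}^{-1}\hat\psi_j\pmod{t^\nu},\qquad j\le-N.
\end{equation}

\emph{Step 1: $d=-2\nu$.} Set $t=0$, and let $\deg$ denote the degree in $\lambda$ on $\C((\ep))$. Neither $r_+$ nor $r_-$ is rational in $\lambda$. Otherwise, on one of the two half lines, the recurrence would have a nonzero polynomial solution whose degrees tend to $-\infty$. The nonzero polynomial matrix $\hat T=t^\nu T_{p,q}|_{t=0}$ satisfies $(1,-r_-)\hat T(1,r_+)^t=0$. If it had rank one, then $r_+$ or $r_-$ would be rational. So $\det\hat T\ne0$, which means $d=-2\nu$.

\emph{Step 2: the reflection symmetry.} We keep $t=0$. By Step~1, the Casoratian $\hat\psi_j\hat\phi_{j-1}-\hat\psi_{j-1}\hat\phi_j$ is nonzero and independent of $\lambda$. By \eqref{decay}, $\deg\hat\psi_{j-1}=\deg\hat\psi_j-1$. Dividing the Casoratian by $\hat\psi_j\hat\psi_{j-1}$ and summing, we get $\deg(\hat\psi_j\hat\phi_j)=-1$ for $j\ll0$. By \eqref{lead}, also $\deg(\psi_j\phi_j)=-1$ for $j>N$. Hence there is an integer $m$ such that
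\[
\deg\hat\psi_{m-j}=\deg\psi_j,\qquad \deg\hat\phi_{m-j}=\deg\phi_j,\qquad j\gg0.
\]
The expression
\begin{equation}\label{Dj}
\Delta_j=\psi_j\hat\phi_{m-j}-\phi_j\hat\psi_{m-j}
\end{equation}
does not change when $\psi$ is replaced by the polynomial solution $\psi-\psi_{N+1}\phi$. So it is a polynomial in $\lambda$, also for variable $t$. At $t=0$ its degree is negative, so it vanishes there. It follows that
\begin{equation}\label{serret}
\hat f_{m-j}(0)=\kappa_jf_j(0)
\end{equation}
for all solutions $f$ that are regular for $j\ge N$, where $\kappa_j=\hat\psi_{m-j}(0)/\psi_j(0)$ has degree $0$. The solution with $(f_j,f_{j+1})=(1,0)$ shows that $\kappa_j$ is a polynomial. So it is a nonzero constant.

Comparing the recurrences at $j$ and $m-j$ by means of \eqref{serret}, we obtain
\[
\kappa_{j+1}=u(x_j)\kappa_j,\qquad v(x_{m-j})=v(x_j),\qquad u(x_{m-j})=u(x_{j-1}),\qquad j\gg0.
\]
An elliptic function with infinitely many inequivalent zeros vanishes. Hence $A$ is symmetric about $x_0+im\alpha/2$.

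\emph{Step 3: $\nu=1$.} For large $j$, choose units $s_j\in\C[[t]]$ with $s_j=u_js_{j+1}$ and $s_j(0)=1/\kappa_j$. By the symmetry, $f^\sharp_j(t)=s_j(t)\hat f_{m-j}(-t)$ solves \eqref{rec} for large $j$. By \eqref{serret}, $f^\sharp\equiv f$ modulo $t$.

Suppose that $\nu\ge2$. Then \eqref{decay} gives $\psi^\sharp_{j-1}\equiv\lambda R_j\psi^\sharp_j$ modulo $t^2$. Therefore
\[
\psi^\sharp\equiv(1+c_1t)\psi,\qquad \phi^\sharp\equiv(1+c_2t)\phi+c_3t\psi\pmod{t^2},
\]
with $c_1,c_2,c_3\in\C((\ep))$. By \eqref{Dj}, the function $\psi_j(t)\phi_j^\sharp(-t)-\phi_j(t)\psi_j^\sharp(-t)=s_j(-t)\Delta_j(t)$ is a polynomial in $\lambda$. So is its $t$-derivative at $0$, which equals
\begin{equation}\label{der}
\psi_j\phi_j\big(2\partial_t\log(\psi_j/\phi_j)+c_1-c_2\big)-c_3\psi_j^2.
\end{equation}
The Casoratian of $\psi$ and $\phi$ gives $u_{N+1}\cdots u_{j-1}\psi_j\phi_j=(\lambda R_j-\phi_{j-1}/\phi_j)^{-1}$. The quotient $\phi_{j-1}/\phi_j$ is a truncation of the continued fraction $\ep u_{j-1}/L_{j-1}$. So to any given order in $\ep$, and for large $j$, this product is the value at $x_j$ of
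\[
\mathcal G(x)=\big(\lambda R(x)-\ep u(x-i\alpha)/L(x-i\alpha)\big)^{-1}=\ep+O(\ep^2).
\]
Let $\mathcal E(x)$ be the coefficient of $\ep$ in $(c_1-c_2)\mathcal G(x)$. It is an elliptic function. The coefficient of $\ep$ in \eqref{der} vanishes, so \eqref{lead} yields
\[
2\sum_{k=N+1}^{j-1}\frac{u'}{u}(x_k)+\mathcal E(x_j)=0,\qquad j\gg0.
\]
Hence $2u'(x)/u(x)=\mathcal E(x)-\mathcal E(x+i\alpha)$ identically. Summing the residues over all $x_j$ gives $d=0$, contrary to Step~1.

Thus $\nu=1$, $d=-2$, and \eqref{serret} is \eqref{res}. By \eqref{res}, the matrix $tT_{m-j,j}$ has determinant $-\kappa_j\kappa_{j+1}$ at $t=0$. This gives the second formula in \eqref{kap}.\qed

\section{Proof of Lemma~\ref{spaces}}\label{aC}

Replacing a local functional $\ell$ by $\ell\circ(1+\cJ)/2$ changes neither $\ell(\Phi)$ nor its values on $X_Y$. The same is true if we omit the terms with $\operatorname{ord}_\xi h_\xi\ge\cD(\xi)$. After both operations we call $\ell$ \emph{reduced}. A reduced functional satisfies $\ell\circ\cJ=\ell$, because $\cJ$ preserves the pole bound $\cD$. In particular $\ell(\Phi)=2\ell(F)$.

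(a) Let $\ell\in\cC$ be reduced and nonzero, and let $\xi$ be a point of its support with minimal imaginary part. By \eqref{F}, the term of $\ell(F)$ with exponential $e^{in\xi}$ is $\Res_\xi(h_\xi e^{inx})$. It vanishes, so $h_\xi$ is holomorphic. Thus $0\le\operatorname{ord}_\xi h_\xi<\cD(\xi)$.

Consequently, a $\cJ$-invariant $\ell\in\cC$ supported in $|\im x|<Y$ vanishes on $X_Y$ as soon as the coefficients of orders $0,\dots,\cD(\xi)-1$ of all $h_\xi$ vanish. These are finitely many linear conditions. So the restrictions of these functionals to $X_Y$ span a finite-dimensional space.

(b) The functions $(1+\cJ)(e^{inx}/P)$, $n\in\Z$, belong to $X_{Y'}$ and span a dense subspace of $X_Y$. Let $\varphi$ be a continuous functional on $X_Y$ that vanishes on $W_{Y'}$. By (a), it agrees on $X_{Y'}$ with a reduced $\ell\in\cC$. Write $\ell=\ell_1+\ell_2$, where $\ell_1$ collects the terms with $|\im\xi|<Y$. Then $\ell_2$ is bounded in the norm of $X_Y$. Hence the exponential polynomial
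\[
\ell_2(e^{inx}/P)=\sum_{|\im\xi|\ge Y}p_\xi(n)e^{in\xi}
\]
is $o(e^{|n|Y})$ as $n\to\pm\infty$. This forces all $p_\xi$ to vanish. Since $\ell$ is reduced, we get $\ell_2=0$. So $\ell_1\in\cC$, and $\varphi=\ell_1$ vanishes on $W_Y$. This proves density.

(c) The functions $\Phi_{K,n}$ lie in a space $X'$ defined like $X_{Y+\alpha}$, but with a larger divisor that depends only on $K$. By (a), $W_{Y+\alpha}$ is cut out of $X'$ by finitely many independent functionals $\ell_k\in\cC$. Choose dual vectors $\chi_k\in X'$ and set
\[
w_n=\Phi_{K,n}-\sum_k\ell_k(\Phi_{K,n})\chi_k.
\]
Since $\ell_k(\Phi)=0$ and $(A-\lambda)\Phi=0$, both errors in \eqref{quasi} are $O(e^{-n(K-Y-\alpha)})$. It suffices to take $K\ge K'+Y+\alpha$.

For $y=Y$ and $y=Y+\alpha$ there is a $\delta>0$ such that $w_n=e^{inx}(1+O(e^{-\delta n}))$ on the circle $\im x=-y$. So the vectors $e^{-ny}w_n$ differ from an orthonormal sequence by a square-summable error. For large $n_0$, those with $n\ge n_0$ form a Riesz basis of their closed span in $W_y$.

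Let $f\in W_Y$ be orthogonal to this span, and let $\hat f(n)$ be its Fourier coefficients on $\im x=-Y$. Orthogonality gives $|\hat f(n)|\le Ce^{-\delta n}\|f\|$ for $n\ge n_0$. Since $f$ is holomorphic in a fixed annulus above this circle, the coefficients with $n<0$ also decay exponentially, uniformly for $\|f\|\le1$. So the unit ball of the orthogonal complement is compact, and the complement is finite-dimensional. By (b), we can complete the Riesz basis with finitely many vectors from $W_{Y+\alpha}$.\qed

\end{document}
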